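\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\rn}{\mathbb R}
\newcommand{\sn}{\mathbb S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal L}

\DeclareMathOperator{\ricci}{Ricci}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\di}{div}

\begin{document}

\title{Sharp Hopf theorems for biharmonic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete biharmonic CMC surface of finite topological type, in any Riemannian manifold, is pseudo-umbilical unless it satisfies a sharp inequality between its Euler characteristic, its number of pseudo-umbilical points, its area growth and the growth of the ambient curvature. This contains the Hopf theorem and the rigidity theorems of Loubeau and Oniciuc, with no hypothesis on the Gaussian curvature. We then let the mean curvature vary. For spheres in analytic manifolds, the CMC condition is replaced by an inequality near the pseudo-umbilical points, with the optimal constant. In the unit sphere of any dimension, every complete proper-biharmonic surface of Gaussian curvature at least $1/2$ is CMC and pseudo-umbilical and, with one exception, minimal in a hypersphere.
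\end{abstract}

\maketitle

\section{Introduction}

A map $\phi:(M,g)\to(N,h)$, with tension field $\tau(\phi)$, is {\em biharmonic} if it is a critical point of $\frac12\int|\tau(\phi)|^2\,v_g$, that is (\cite{Jiang1}), if
$$\tau_2(\phi)=\tr(\nabla^\phi)^2\tau(\phi)-\tr R^N(d\phi(.),\tau(\phi))d\phi(.)=0,$$
and it is {\em proper} if $\tau(\phi)\not\equiv0$. For a Riemannian immersion of a surface, $\tau(\phi)$ is twice the mean curvature vector field $H$. Let $\lambda_1\geq\lambda_2$ be the eigenvalues of the shape operator $A_H$ and put $\mu=\lambda_1-\lambda_2$. The zeros of $\mu$ are the {\em pseudo-umbilical} points, and the surface is {\em CMC} if $|H|$ is constant.

Loubeau and Oniciuc~\cite{LO} found that Hopf's theorem~\cite{Hopf} has a biharmonic version valid in every ambient manifold: a biharmonic CMC sphere is pseudo-umbilical. They also proved that a complete biharmonic CMC surface with Gaussian curvature $K^M\geq0$ is flat or pseudo-umbilical, provided it is compact or the sectional curvature of $N$ is bounded above. Versions for biconservative surfaces followed in~\cite{MOR,FOP,Nistor}, still with constant mean curvature and, for the second result, with $K^M\geq0$. We examine here how much of these hypotheses is needed.

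Suppose that the area of the geodesic balls of a complete biharmonic CMC surface, of finite topological type, grows at most like $\beta\pi R^2$, and the ambient curvature along them at most like $R^\sigma$. We prove that the surface is pseudo-umbilical or
$$\chi(M)+\frac Z2\leq\Big(1+\frac\sigma4\Big)\beta ,$$
where $Z$ counts the pseudo-umbilical points with multiplicity (Theorem~\ref{thm1}). Both results of~\cite{LO} follow (Corollary~\ref{cor1}), and equality occurs for every genus, every number of ends and every $\sigma$. In particular, the ambient bound of~\cite{LO} can be relaxed to subpolynomial growth, but not to any positive power of $R$ (Proposition~\ref{prop2}).

The statement one would like best, that every biharmonic sphere is pseudo-umbilical, is false, even for analytic metrics on $\sn^3$ arbitrarily close to the round one. In an analytic manifold, however, it is enough to assume
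$$\big||H|^2-|H(p)|^2\big|\leq\mu$$
near each pseudo-umbilical point $p$ (Theorem~\ref{thm2}). No larger multiple of $\mu$ will do, and analyticity cannot be omitted (Proposition~\ref{prop4}).

In the unit sphere $\sn^n$, Balmu\c s, Montaldo and Oniciuc~\cite{BMO} conjectured that the CMC condition is automatic; see~\cite{AMOS} for surfaces with flat normal bundle in $\sn^4$. We confirm this, for every $n$, for complete surfaces with $K^M\geq1/2$. The proper ones have $|H|=1$, except for one sphere of curvature exactly $1/2$ in $\sn^7$ (Theorem~\ref{thm3}). We do not settle whether every biharmonic two-sphere in every $\sn^n$ is CMC.

The first proof uses the flat metric of the Hopf differential, as did Klotz and Osserman~\cite{KO}, together with a length-area argument. The second rests on an index estimate for Codazzi tensors of non-positive determinant (Proposition~\ref{prop3}). Its models are the theorems of Alexandrov~\cite{Alex} and Voss--M\"unzner~\cite{Mu} in $\rn^3$ and of G\'alvez, Mira and Tassi~\cite{GMT2} in $\sn^3$, from whom we take the use of the principal cross field; see also~\cite{GMT1}, and~\cite{AEG,Milnor} for abstract Codazzi pairs. The estimate of~\cite{GMT2} concerns Hessians. For a general metric there is no such potential, and we work with a Newton polygon instead. The third proof adapts Bochner formulas of the kind used for minimal spheres in~\cite{KS}.

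Surfaces are connected and without boundary, and objects are smooth unless said to be (real) analytic. Signs are as in~\cite{LO}, so $\Delta=-\di\grad$ and $R^N(U,V,U,V)$ is the sectional curvature of an orthonormal pair. We identify symmetric $(0,2)$-tensors with self-adjoint endomorphisms.

\section{The stress-energy tensor of a biharmonic surface}

The biharmonic stress-energy tensor $S_2$ has divergence $\la d\phi,\tau_2(\phi)\ra$, up to sign (\cite{Jiang2,LMO}). For a Riemannian immersion of a surface,
$$S_2=4A_H-2|H|^2g ,$$
so its trace is $4|H|^2$ and its eigenvalues differ by $4\mu$. The tangent part of the biharmonic equation is $\di S_2=0$ and, with $B$ the second fundamental form, the normal part is
\begin{equation}\label{normal}
\Delta^\perp H+\tr B(.,A_H.)+\tr(R^N(.,H).)^\perp=0 .
\end{equation}
We first collect some consequences, essentially contained in~\cite{LO,MOR}.

\begin{lemma}\label{lem1}
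Let $\phi:(M^2,g)\to(N^n,h)$ be a biharmonic Riemannian immersion.
\begin{itemize}
\item[i)] For every constant $c$, the tensor $T=2A_H-(3|H|^2-c)g$ is Codazzi, with eigenvalues $c-|H|^2\pm\mu$.
\item[ii)] If $M$ is CMC and oriented, then $Q=\la B(\partial_z,\partial_z),H\ra\,dz^2$ is holomorphic, $|Q|=\frac14\mu g$, and
\begin{equation}\label{mubound}
\mu^2\leq2\sum_{i=1}^2R^N(X_i,H,X_i,H)
\end{equation}
for any orthonormal frame $\{X_1,X_2\}$.
\end{itemize}
\end{lemma}

\begin{proof}
On a surface, a symmetric tensor $S$ is divergence free if and only if $S-(\tr S)g$ is Codazzi. When $\tr S$ is constant, this means that the $(2,0)$-part of $S$ is holomorphic. Applied to $S_2$, this leaves only~\eqref{mubound}. For constant $|H|$, the product of~\eqref{normal} with $H$ reads $|\nabla^\perp H|^2+|A_H|^2=\sum R^N(X_i,H,X_i,H)$, and $\mu^2\leq2|A_H|^2$.
\end{proof}

If the ambient metric may be chosen freely, and $H$ has no zeros, then $\di S_2=0$ is the only constraint on $S_2$. This will supply our examples. The idea of adjusting the ambient metric to a given hypersurface is already in~\cite{OT}.

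\begin{proposition}\label{prop1}
Let $(N^3,h_0)$ be a Riemannian manifold and $M=t^{-1}(0)$, where $|dt|=1$ along $M$. Let $g$ be the induced metric and $S$ a divergence free symmetric tensor on $(M,g)$ with positive trace. Then there is a metric $h$ on $N$, inducing $g$ and with $\frac12h_0\leq h\leq2h_0$, for which $M$ is proper-biharmonic and $S_2=S$.
\end{proposition}

\begin{proof}
Put $f=\frac12\sqrt{\tr S}$ and $A=(S+2f^2g)/(4f)$, so that $\tr A=2f$. Let $A_0$ be the shape operator of $M$ for $h_0$ and the normal $\nu=\grad t$. Choose a symmetric tensor $P$ on $N$ restricting to $2(A_0-A)$ on $TM$ and, for a function $\psi$, set
\begin{equation}\label{metric}
h=h_0+tP+t^2\psi\,h_0
\end{equation}
near $M$. For this metric, $\nu$ is still a unit normal and the shape operator is $A$. Hence $H=f\nu$ and $S_2=S$, so the tangent part of the biharmonic equation holds. Equation~\eqref{normal} becomes
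$$\ricci^h(\nu,\nu)=|A|^2+f^{-1}\Delta f .$$
The last term of~\eqref{metric} leaves the one-jet of the metric along $M$ unchanged and adds $-2\psi$ to $\ricci(\nu,\nu)$. We therefore take $\psi$ such that, on $M$,
\begin{equation}\label{psi}
2\psi=\ricci^{h_0+tP}(\nu,\nu)-|A|^2-f^{-1}\Delta f .
\end{equation}
Finally, multiply $h-h_0$ by a cut-off function equal to $1$ near $M$ and supported where $|h-h_0|<\frac12$.
\end{proof}

\section{Complete surfaces of constant mean curvature}

Let $M$ be complete, fix $o\in M$, and denote by $r$ the distance to $o$ and by $V(R)$ the area of $B_R=\{r\leq R\}$. Let $\kappa(R)$ be the smallest number, at least $1$, which bounds from above the sectional curvatures of $N$ at the points of $\phi(B_R)$. Put
$$\beta=\limsup_{R\to\infty}\frac{V(R)}{\pi R^2},\qquad\sigma=\liminf_{R\to\infty}\frac{\log\kappa(R)}{\log R}.$$
Both vanish if $M$ is compact, and $\sigma=0$ if the curvature of $N$ is bounded above. The multiplicity of a pseudo-umbilical point is its order as a zero of $Q$.

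We use two classical facts from function theory.
\begin{itemize}
\item[(G)] (Gr\"otzsch, see~\cite[Ch.~III]{Ahlfors}.) If the ring domain between the unit circle and a Jordan curve surrounding it is conformal to $\{1<|w|<\rho\}$, then it contains $\{1<|z|<\rho/4\}$.
\item[(C)] (Carleman, Beckenbach--Rad\'o~\cite{BR}.) If $q$ is holomorphic near the closure of a piecewise smooth Jordan domain $\Omega$, then $4\pi\int_\Omega|q|\leq\big(\int_{\partial\Omega}|q|^{1/2}|dz|\big)^2$.
\end{itemize}

\begin{theorem}\label{thm1}
Let $\phi:(M^2,g)\to(N^n,h)$ be a biharmonic CMC Riemannian immersion of a complete surface of finite topological type, with $\beta$ and $\sigma$ finite. Then either $M$ is pseudo-umbilical, or the number $Z$ of its pseudo-umbilical points, counted with multiplicity, is finite and
\begin{equation}\label{main}
\chi(M)+\frac Z2\leq\Big(1+\frac\sigma4\Big)\beta .
\end{equation}
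\end{theorem}

\begin{proof}
Passing to a double cover doubles $\chi$ and $Z$, at most doubles $\beta$, and preserves $\kappa$. So assume $M$ oriented and $Q\not\equiv0$. If $M$ is compact, then $Z=-2\chi(M)$ and we are done. Otherwise, outside a compact subsurface containing $o$, $M$ consists of disjoint ends $E_1,\dots,E_e$, with conformal coordinates $E_j=\{1\leq|z|<a_j\}$, $a_j\leq\infty$, which extend across $|z|=1$. Choose $R_0$ so that $B_{R_0}$ contains this subsurface. Below, $R$ is large and the constants $C$ do not depend on it.

Take a smooth function $\varrho$ with $|\varrho-r|\leq1$ and $|d\varrho|\leq2$. By Sard's theorem and the coarea formula, $\varrho$ has a regular value in $(R+1,2R-1)$ whose level set has length at most $4V(2R)/(R-2)\leq CR$. This level set separates $\partial E_j$ from infinity, so one of its components is a non-contractible Jordan curve $\gamma_j$ of $E_j$, contained in $B_{2R}\setminus B_R$. Let $U_j$ be the annulus between $\partial E_j$ and $\gamma_j$, conformal to $\{1<|w|<\rho_j\}$.

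The function $F=\min\{1,\log^+(r/R_0)/\log(R/R_0)\}$ equals $0$ on $\partial E_j$ and $1$ on $\gamma_j$. The Dirichlet principle and an integration by parts give
\begin{equation}\label{cap}
\sum_{j=1}^e\frac{2\pi}{\log\rho_j}\leq\int_M|dF|^2v_g\leq\frac{R^{-2}V(R)+2\int_{R_0}^Rs^{-3}V(s)\,ds}{\log^2(R/R_0)}\leq\frac{2\pi\beta+o(1)}{\log R}.
\end{equation}
In particular $\rho_j\to\infty$, so $a_j=\infty$.

A minimizing geodesic from $o$ to $\gamma_j$ contains a simple arc which crosses $U_j$, lies in $B_{2R}$ and has length at most $2R$. Cut $U_j$ along this arc and map it by $\log z$ onto a Jordan domain. By Lemma~\ref{lem1}, $|Q|\leq C\kappa(2R)^{1/2}g$ on $B_{2R}$, so the boundary of this domain has length at most $CR\kappa(2R)^{1/4}$ in the metric $|Q|$. Although $U_j$ need not lie in $B_{2R}$, (C) now yields
$$\int_{U_j}|Q|\leq CR^2\kappa(2R)^{1/2}.$$

On $E_j$ write $Q=\sum_mc_mz^m\,dz^2$ and choose any $m_j$ with $c_{m_j}\neq0$. By (G) and Cauchy's formula,
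$$\int_{U_j}|Q|\geq2\pi|c_{m_j}|\int_1^{\rho_j/4}s^{m_j+1}\,ds .$$
It follows that
$$(m_j+2)\log\rho_j\leq2\log R+\tfrac12\log\kappa(2R)+C ,$$
this being trivial when $m_j\leq-2$. Divide by $\log\rho_j$, sum over $j$ and use~\eqref{cap}. Letting $R\to\infty$ along a sequence on which $\log\kappa(2R)/\log R\to\sigma$, we obtain
\begin{equation}\label{orders}
\sum_{j=1}^e(m_j+2)\leq\Big(2+\frac\sigma2\Big)\beta .
\end{equation}
The possible values of each $m_j$ are thus bounded above, and $Q$ is meromorphic on the compact Riemann surface $\overline M$ obtained by adding a point to each end. Take every $m_j$ maximal, so that $Q$ has order $-m_j-4$ at the $j$-th added point. The divisor of $Q$ has degree $-2\chi(\overline M)=-2\chi(M)-2e$, whence
\begin{equation}\label{degree}
2\chi(M)+Z=\sum_{j=1}^e(m_j+2),
\end{equation}
and~\eqref{main} follows from~\eqref{orders}.
\end{proof}

The next corollary recovers the results of~\cite{LO} and shows that the pointwise sign of $K^M$ plays no role in pseudo-umbilicity.

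\begin{corollary}\label{cor1}
Let $\phi:(M^2,g)\to(N^n,h)$ be a biharmonic CMC Riemannian immersion, with $M$ complete and $\sigma=0$.
\begin{itemize}
\item[i)] If $M$ is simply connected and $\beta<1$, then $M$ is pseudo-umbilical.
\item[ii)] If $K^M$ is integrable, then $M$ is pseudo-umbilical or $\int_MK^Mv_g\leq-\pi Z$.
\item[iii)] If $K^M\geq0$, then $\nabla A_H=0$ and $M$ is flat or pseudo-umbilical.
\end{itemize}
\end{corollary}

\begin{proof}
In i), $\chi(M)\geq1$. In ii), $M$ has finite topological type~\cite{Huber} and $2\pi\beta=2\pi\chi(M)-\int_MK^Mv_g$ (\cite{Shiohama}). In iii), $K^M$ is integrable by the Cohn-Vossen inequality, so ii) shows that $M$ is pseudo-umbilical or flat. In the flat case, $Q$ lifts to $q\,dz^2$ on the Euclidean plane, with $q$ entire and $|q|\leq C\kappa(R)^{1/2}$ for $|z|\leq R$. As $\sigma=0$, $q$ is constant. In both cases $\nabla A_H=0$.
\end{proof}

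No term of~\eqref{main} can be improved.

\begin{proposition}\label{prop2}
Let $s\geq0$, let $Q\not\equiv0$ be a meromorphic quadratic differential without simple poles on a compact Riemann surface, and let $M$ be the complement of its poles. Then $M$ embeds in a complete three-manifold as a complete proper-biharmonic CMC surface, with Hopf differential $Q$, such that
$$\kappa(R)=O(R^s)\quad\mbox{and}\quad\chi(M)+\frac Z2=\Big(1+\frac s4\Big)\beta .$$
For every $s>0$ there is such a surface with $K^M>0$ and no pseudo-umbilical point.
\end{proposition}

\begin{proof}
Choose a coordinate in which the $j$-th pole is $z=\infty$ and $Q\sim z^{m_j}dz^2$, $m_j\geq-2$. Put $b_j=2(m_j+2)/(4+s)$ and take a conformal metric $g$ equal to $|z|^{2b_j-2}|dz|^2$ near that pole. Then $g$ is complete, $K^M$ is bounded and $|Q|\leq C(1+r)^{s/2}g$. Moreover $\beta=\sum b_j$, so~\eqref{degree} gives the required equality.

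The tensor $A=g+Q+\overline Q$ is Codazzi and has trace $2$. Apply Proposition~\ref{prop1} to $S=4A-2g$ in $(M\times\rn,g+dt^2)$, with $P=-2A$. Along $M$, the curvature of $g-2tA+dt^2$ is given by
$$R^N(X_1,X_2,X_1,X_2)=K^M-\det A,\qquad R^N(X_1,X_2,X_i,\nu)=0,$$
$$R^N(X_i,\nu,X_j,\nu)=\la AX_i,AX_j\ra .$$
Hence we can take $\psi=0$ in~\eqref{psi}, and $\kappa(R)=O(R^s)$. For the last assertion, use $Q=dz^2$ on the plane and $g=(1+|z|^2)^{b-1}|dz|^2$, with $b=4/(4+s)$. Its curvature is $2(1-b)(1+|z|^2)^{-1-b}>0$.
\end{proof}

\section{Spheres in analytic manifolds}

When $|H|$ varies, $Q$ is no longer holomorphic and the pseudo-umbilical points may fill curves. In the analytic category an index is still available.

Let $T$ be an analytic symmetric tensor on an oriented analytic Riemannian surface, whose trace free part is not identically zero. In an analytic orthonormal frame around $p$, divide the vector $(T_{11}-T_{22},2T_{12})$ by the greatest common divisor of the germs of its components. The quotient has no zero in a punctured neighbourhood of $p$, and we denote by $j(p)$ half its winding number. The line spanned by this vector determines the unordered pair of eigenlines of $T$. This field of crosses therefore extends continuously to the complement of a discrete set, and $j$ is its index. On a compact surface, $\sum j(p)=\chi(M)$ by the Poincar\'e--Hopf theorem.

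\begin{proposition}\label{prop3}
Let $T\not\equiv0$ be an analytic Codazzi tensor near a point $p$ of an analytic Riemannian surface. If $T(p)=0$ and $\det T\leq0$, then $j(p)\leq0$.
\end{proposition}

\begin{proof}
{\em Step 1. Crossing numbers.} Let $\Sigma$ be the set of points $[a:b:c]$ of the real projective plane with $ac\leq b^2$. On $\Sigma$, the vector $(a-c,2b)$ is non-zero. Consider a path in $\Sigma$ which is closed, or has its endpoints off $\{b=0\}$. Its {\em crossing number} is the algebraic number of times the line spanned by $(a-c,2b)$ passes through the horizontal, anticlockwise passages being positive.

This number is additive, and invariant under homotopies in $\Sigma$ which keep the endpoints off $\{b=0\}$. It is thus stable under uniform limits, and unchanged by rescalings $[x^2a:xyb:y^2c]$ with $x,y>0$. At a zero of $b$ where $a\neq0$, the numbers $a-c$ and $a$ have the same sign, so this zero contributes $-1$ if $ab$ passes from positive to negative.

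In geodesic polar coordinates at $p$, $g=dr^2+G^2d\theta^2$, where $G/r=1+O(r^2)$ is analytic in $(r,\theta)$ up to $r=0$. The functions
$$a=r^2T(\partial_r,\partial_r),\qquad b=rT(\partial_r,\partial_\theta),\qquad c=T(\partial_\theta,\partial_\theta)$$
are analytic and divisible by $r^3$. On a small circle they define a loop in $\Sigma$, extended by continuity across the zeros of $T$. As the polar frame turns once, this loop has crossing number $4(j(p)-1)$. We must show that it is at most $-4$.

{\em Step 2. The leading term.} With $D=r\partial_r$ and $\varepsilon=rG_r/G-1=O(r^2)$, the Codazzi equations are
\begin{equation}\label{codazzi}
(D+\varepsilon)b=a_\theta,\qquad(D-1-\varepsilon)c=b_\theta-\frac{G_\theta}Gb+\frac{GG_r}ra .
\end{equation}
They show that $a\not\equiv0$. Write $a=D(D-1)u$, with $u=r^dF_0(\theta)+O(r^{d+1})$ analytic, $d\geq3$ and $F_0\not\equiv0$. In normal coordinates $r^dF_0$ is a homogeneous polynomial, so $F_0(\theta+\pi)=\pm F_0(\theta)$. By~\eqref{codazzi}, as $r\to0$,
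\begin{equation}\label{lead}
r^{-d}(a,b,c)\longrightarrow\big(d(d-1)F_0,\ (d-1)F_0',\ F_0''+dF_0\big).
\end{equation}
For this limit, $ac\leq b^2$ says that $y=|F_0|^{1/d}$ satisfies $y''+y\leq0$ where $F_0\neq0$. Hence $F_0$ has zeros, and has exactly one critical point on each arc between consecutive zeros. By Sturm comparison, such an arc has length at most $\pi$, with equality only if $y$ is a sine function. So either there are at least four arcs, or there are two and both zeros have multiplicity $d$.

Let $L$ be large, and then $r$ small, and remove from the circle an interval of radius $1/L$ around each zero of $F_0$. By~\eqref{lead}, each remaining arc has crossing number $-1$. It is now enough to prove that {\em each removed interval contributes at most $0$, and at most $-1$ if the zero has multiplicity $d$}.

{\em Step 3. The Newton polygon.} Let the zero be $\theta=0$ and expand $u=\sum u_{mk}r^m\theta^k$. In the ring of convergent series, let $\mathcal J$ be the ideal generated by the monomials occurring in $u$, and $\mathcal J'=r\mathcal J+\theta\mathcal J$. Both are preserved by $D$ and $\theta\partial_\theta$.

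If $E$ is divisible by $r^3$, and $(D+\varepsilon)E$ or $(D-1-\varepsilon)E$ lies in $\mathcal J'$, then $E\in\mathcal J'$. Indeed, among the monomials of $E$ outside $\mathcal J'$, one of least degree in $r$ would survive in these expressions. Multiplying the equations~\eqref{codazzi} by $\theta$ and $\theta^2$ respectively, we deduce in turn
\begin{equation}\label{cong}
\theta b\equiv(D-1)\theta u_\theta,\qquad\theta^2c\equiv\theta^2u_{\theta\theta}\pmod{\mathcal J'}.
\end{equation}

Let $(m_0,k_0),\dots,(m_s,k_s)$ be the vertices of the Newton polygon of $u$, with $d=m_0<\dots<m_s$ and $k_0>\dots>k_s$. Here $k_0\geq1$ is the multiplicity of the zero. The edge from the vertex $i-1$ to the vertex $i$ lies on a line $m+\alpha_ik=\ell_i$, and $0=\alpha_0<\alpha_1<\dots<\alpha_s<\alpha_{s+1}=\infty$, the extreme values being conventions. The interval $|\theta|\leq1/L$ splits into the zones
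$$Lr^{\alpha_{i+1}}\leq|\theta|\leq L^{-1}r^{\alpha_i}\quad(\mbox{vertex }i),\qquad L^{-1}r^{\alpha_i}\leq|\theta|\leq Lr^{\alpha_i}\quad(\mbox{edge }i).$$
If $k_s=0$, we merge the last vertex zone into the last edge zone.

In the zone of a vertex $(m,k)$, every other monomial of $\mathcal J$ is negligible compared with $r^m\theta^k$. So~\eqref{cong} gives
$$(a,\theta b,\theta^2c)=u_{mk}r^m\theta^k\big[\big(m(m-1),(m-1)k,k(k-1)\big)+o(1)\big],$$
with $o(1)$ uniformly small for $L$ large and $r$ small. As $k\geq1$, $b$ does not vanish in this zone, except at $\theta=0$ when the vertex is the last one and $k_s\geq2$. In that case, after division by $u_{mk}r^m\theta^{k-2}$, $a-c$ is negative at $\theta=0$ and $b$ passes from negative to positive. Thus the last vertex contributes $-1$ if $k_s\geq2$, and all other vertex zones contribute $0$.

{\em Step 4. The edges.} Fix an edge $m+\alpha k=\ell$. Put $\theta=r^\alpha t$ and
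$$F(t)=\sum_{m+\alpha k=\ell}u_{mk}t^k,\qquad v=(\ell-1)F-\alpha tF',\qquad\ell'=\ell-1-\alpha>0 .$$
By~\eqref{cong}, as $r\to0$, uniformly for bounded $t$,
\begin{equation}\label{model}
(r^{-\ell}a,\ r^{\alpha-\ell}b,\ r^{2\alpha-\ell}c)\longrightarrow(\ell v-\alpha tv',\ v',\ F'').
\end{equation}
Since $v'=\ell'F'-\alpha tF''$, the inequality $ac\leq b^2$ becomes, on all of $\rn$,
\begin{equation}\label{saddle}
\ell\,vF''-\ell'v'F'\leq0 .
\end{equation}

The polynomials $v$ and $F'$ have no common zero $t_0$ in the zone. Otherwise $F(t_0)=0$, and then $t_0\neq0$, since the zone contains $0$ only if $F(0)\neq0$. If $F'\sim\gamma(t-t_0)^e$ near $t_0$, then $v\sim-\alpha t_0\gamma(t-t_0)^e$, and the left side of~\eqref{saddle} has leading term $-(\ell-\ell')\alpha t_0\gamma^2e(t-t_0)^{2e-1}$. This changes sign, a contradiction.

Now apply to the right side of~\eqref{model} the shear
$$(a,b,c)\longmapsto(a+2xb+x^2c,\ b+xc,\ c),$$
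with $x$ moving from $0$ to $\alpha t$. It is invertible, preserves $ac-b^2$, and leads to
$$(\ell v+\ell'\alpha tF',\ \ell'F',\ F''),$$
which does not vanish in the zone. So the limit path lies in $\Sigma$ and we have a homotopy in $\Sigma$. At an endpoint of the zone, one vertex $(m,k)$ with $k\geq1$ dominates, and
$$(v',tF'')=u_{mk}kt^{k-1}\big[(m-1,k-1)+o(1)\big].$$
The endpoints therefore stay off $\{b=0\}$ during the homotopy.

Near a zero of $F'$ in the zone, \eqref{saddle} says that $vF'|v|^{-1-\ell'/\ell}$ is non-increasing, so $vF'$ passes from positive to negative. The crossing number of the edge zone is thus minus the number of zeros of $F'$ in it. For large $L$, these include all non-zero real zeros. This proves that each removed interval contributes at most $0$.

{\em Step 5. Multiplicity $d$.} Let $k_0=d$. If $s=0$, the only vertex contributes $-1$. Otherwise, we show that $F'$ has a zero in the zone of the first edge. For this edge, $\deg F=d$ and $\ell=d(1+\alpha)$, so
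$$w=\ell F-(1+\alpha)tF'=(1+\alpha)(dF-tF')$$
has degree at most $d-1=\deg F'$. As $\ell v-(\ell-1)w=\ell'tF'$ and $v'-w'=tF''$, inequality~\eqref{saddle} is equivalent to $(\ell-1)wF''\leq\ell'w'F'$. Hence $W=w|F'|^{-(\ell-1)/\ell'}$ is non-decreasing where $F'>0$, and it tends to $0$ at $\pm\infty$ because $\ell-1>\ell'$.

Suppose $F'$ has no zero in the zone. Changing the sign of $T$ if needed, $F'>0$ on $(0,\infty)$, so $w\leq0$ there. If $k_1\geq1$, this contradicts $w\sim(1+\alpha)(d/k_1-1)tF'>0$ as $t\to0^+$. If $k_1=0$, then $F'>0$ on $\rn$ and $W\equiv0$, whereas $w(0)=\ell F(0)\neq0$.
\end{proof}

The full biharmonic equation transfers analyticity from the ambient metric to the surface, so no regularity assumption on the immersion is needed.

\begin{theorem}\label{thm2}
Let $\phi:(M^2,g)\to(N^n,h)$ be a biharmonic Riemannian immersion of a topological sphere in an analytic Riemannian manifold. Assume that every pseudo-umbilical point $p$ has a neighbourhood on which
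\begin{equation}\label{pinch}
\big||H|^2-|H(p)|^2\big|\leq\mu .
\end{equation}
Then $M$ is pseudo-umbilical and CMC.
\end{theorem}

\begin{proof}
In isothermal coordinates, $g=|\phi_x|^2(dx^2+dy^2)$. View $\Psi=(\phi,\tau(\phi))$ as a map into an analytic chart of $TN$. The definition of $\tau(\phi)$ expresses $\phi_{xx}+\phi_{yy}$ analytically in terms of $\Psi$ and $d\Psi$. In the equation $\tau_2(\phi)=0$, second derivatives occur only through $\Psi_{xx}+\Psi_{yy}$. So $\Psi$ solves a system $\Psi_{xx}+\Psi_{yy}=\mathcal F(\Psi,d\Psi)$ with $\mathcal F$ analytic, and smooth solutions of such systems are analytic~\cite{Morrey}. Therefore $g$ and $A_H$ are analytic.

Suppose $\mu\not\equiv0$. The cross field of $A_H$ then has finitely many singularities, all at pseudo-umbilical points, with indices adding up to $2$. At such a point $p$, take the Codazzi tensor $T$ of Lemma~\ref{lem1} with $c=|H(p)|^2$. It has the same eigenlines as $A_H$ and vanishes at $p$, and by~\eqref{pinch}
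$$\det T=(c-|H|^2)^2-\mu^2\leq0$$
near $p$. Proposition~\ref{prop3} gives $j(p)\leq0$, a contradiction. Hence $\mu\equiv0$, so $S_2=2|H|^2g$, and $\di S_2=0$ makes $|H|$ constant.
\end{proof}

\begin{corollary}
A biharmonic sphere in an analytic Riemannian manifold is pseudo-umbilical and CMC as soon as $\max\lambda_2\leq\min\lambda_1$. This is the case if one of $\lambda_1$, $\lambda_2$, $|A_H|$ or $\det A_H$ is constant.
\end{corollary}

\begin{proof}
If $\lambda_2\leq c\leq\lambda_1$ for a constant $c$, then $\big||H|^2-c\big|\leq\mu/2$, which implies~\eqref{pinch}. In the four cases take for $c$, respectively, $\lambda_1$, $\lambda_2$, $|A_H|/\sqrt2$ and $\sqrt{\det A_H}$. The last is real because a sphere has a pseudo-umbilical point.
\end{proof}

The following examples, the first patterned on the rotational Weingarten spheres of~\cite{Hopf}, show that Theorem~\ref{thm2} is optimal.

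\begin{proposition}\label{prop4}
\leavevmode
\begin{itemize}
\item[i)] For every integer $l\geq1$, there are analytic metrics on $\sn^3$, arbitrarily $C^\infty$-close to the round one, which admit an embedded proper-biharmonic sphere with $K^M=2$, exactly two pseudo-umbilical points, and $|H|^2-1=(1+\frac1l)\mu$.
\item[ii)] There is a proper-biharmonic sphere in a smooth three-manifold with $|H|^2-1=\mu\not\equiv0$.
\end{itemize}
\end{proposition}

\begin{proof}
i) On the unit sphere $(\sn^3,h_0)$, let $t=\sqrt2\,x_4-1$ and $M=t^{-1}(0)$, so that $K^M=2$ and $A_0=g$. The form $\eta=x_1dx_2-x_2dx_1$ is dual to a Killing field $\xi$ of $M$. With $\rho=x_1^2+x_2^2=|\xi|^2$, we have $\nabla_\xi\xi=-\frac12\grad\rho$, so
$$S=(2+\epsilon\rho^l)g+2l\epsilon\rho^{l-1}\eta\otimes\eta$$
is divergence free. For $\epsilon>0$, its trace is $4+(2l+2)\epsilon\rho^l$ and its eigenvalues differ by $2l\epsilon\rho^l$. Proposition~\ref{prop1} gives a sphere with the stated properties.

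To make the metric analytic, extend $f$, $A$ and $P=2(g-A)$ to $\sn^3$ by the same formulas, with $h_0$ in place of $g$. Then $P=0$ for $\epsilon=0$. On $M$, the right side of~\eqref{psi} is a polynomial in $\epsilon$, the $x_i$ and $f^{\pm1}$, and it vanishes for $\epsilon=0$. Define $2\psi$ on $\sn^3$ as this polynomial expression minus its value at $\epsilon=0$. Then~\eqref{metric}, with no cut-off, is analytic on $\sn^3$ and tends to $h_0$ as $\epsilon\to0$.

ii) Take a metric $g$ on the two-sphere containing a flat cylinder, with metric $dx^2+dy^2$, $0<x<1$ and $y$ periodic. If $\zeta\geq0$ is a non-zero function with compact support in $(0,1)$, then $S=2g+\zeta(x)\,dy^2$ is divergence free. Apply Proposition~\ref{prop1} in $M\times\rn$.
\end{proof}

\section{Positively curved surfaces in the unit sphere}

In the round sphere, a lower bound on $K^M$ makes any assumption on $|H|$ unnecessary. By Proposition~\ref{prop4}, this fails for arbitrarily small perturbations of the ambient metric.

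Let $\mathcal V:\sn^2\to\sn^4$ be the Veronese map. The embedding
$$\phi_0:\sn^2\to\sn^7,\qquad\phi_0(x)=\tfrac1{\sqrt2}\big(x,\mathcal V(x)\big),$$
is proper-biharmonic and pseudo-umbilical for its induced metric, with $K^M=|H|=\frac12$ (cf.~\cite{LO2}).

\begin{theorem}\label{thm3}
Let $\phi:(M^2,g)\to\sn^n$ be a proper-biharmonic Riemannian immersion of a complete surface with $K^M\geq\frac12$. Then $M$ is CMC and pseudo-umbilical. More precisely, either $|H|=1$ and $M$ is minimal in a hypersphere of radius $1/\sqrt2$, or $\phi$ is congruent to $\phi_0$.
\end{theorem}

\begin{proof}
By Myers' theorem we may pass to the universal cover and assume that $M$ is a sphere. View $\phi$ and $H$ as maps into $\rn^{n+1}$, and put $K=K^M$, $u=|H|^2$ and $\cL=-\frac12\Delta$. Since $\la dH,\phi\ra=0$, biharmonicity says that $\cL H+H$ is a multiple of $\phi$, and $\la\cL H,\phi\ra=\frac12\tr A_H=u$. Thus
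\begin{equation}\label{system}
\cL\phi=H-\phi,\qquad\cL H=u\phi-H .
\end{equation}

Subscripts $1$ and $\bar1$ will denote successive covariant derivatives along $(X_1-iX_2)/\sqrt2$ and its conjugate. The product $\la.,.\ra$ is extended bilinearly, norms are Hermitian, and integrals refer to the area measure normalized to have mass one. For a function $F$ with values in a Euclidean space, $F_{1\bar1}=\cL F$, and the Ricci identities give $F_{11\bar1}=(\cL F)_1+KF_1$ and
\begin{align}
\int|F_{11}|^2&=\int\big(|\cL F|^2-K|F_1|^2\big),\label{b2}\\
\int|F_{111}|^2&=\int\big(|F_{11\bar1}|^2-2K|F_{11}|^2\big).\label{b3}
\end{align}

The vector $\phi_{11}$ is normal to $M$, and the Gauss equation is $|\phi_{11}|^2=1+u-K$. Differentiating $|H|^2=u$ and $\la H,\phi_{\bar1}\ra=0$, and using~\eqref{system}, we find
\begin{equation}\label{gram}
\begin{aligned}
|H_1|^2&=\tfrac12\cL u+u,&\la H_1,\phi_{\bar1}\ra&=-u,\\
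\la H_{11},\phi_{\bar1}\ra&=-\tfrac32u_1,\qquad&\la H_{11},\phi_{\bar1\bar1}\ra&=-\tfrac32\cL u-(2-K)u .
\end{aligned}
\end{equation}
As $|\phi_1|=1$, the first line gives $\frac12\cL u\geq u^2-u$, so $u\leq1$ by the maximum principle. If $u\equiv1$, then $\phi+H$ is a constant vector by~\eqref{system}, of length $\sqrt2$ and with $\la\phi+H,\phi\ra=1$. Then $A_H=g$ and $M$ is minimal in a hypersphere of radius $1/\sqrt2$.

Assume from now on that $\bar u=\int u$ lies in $(0,1)$, and put
$$v=\int(u-\bar u)^2,\qquad k=K-\tfrac12,\qquad b=|\phi_{11}|^2=\tfrac12+u-k .$$
Note that $0\leq k\leq\frac32$. By the Lichnerowicz bound, which follows from~\eqref{b2}, $\int|u_1|^2\geq v/2$. For a constant $a$ and $W=H+a\phi$, the component of $W_{11}$ along $\phi_1$ is $-\frac32u_1$. Hence, with $\perp$ denoting the part normal to $M$,
\begin{equation}\label{var}
\int|W_{11}|^2\geq\frac98v+\int|W_{11}^\perp|^2 .
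\end{equation}
Moreover
$$|\cL W|^2=(u-a)^2+(1-a)^2u,\qquad|W_1|^2=\tfrac12\cL u+(1-2a)u+a^2 .$$

First take $a=\sqrt{\bar u}$. Then~\eqref{b2}, \eqref{var} and $K\geq\frac12$ give
$$\tfrac98v\leq v+2a^2(1-a)\big(\tfrac12-a\big).$$
So $a\leq\frac12$, that is, $\delta=\frac14-\bar u$ is non-negative.

Next take $a=\frac12$, for which $|W_1|^2=\frac12\cL u+\frac14$. Now~\eqref{b2} and~\eqref{var} give
\begin{equation}\label{second}
\frac v8+\int\big(|W_{11}^\perp|^2+k|W_1|^2\big)\leq\frac\delta2-\bar u\delta .
\end{equation}
By~\eqref{gram}, $\la W_{11},\phi_{\bar1\bar1}\ra=-\frac32\cL u-(\frac32-k)u+\frac b2$. When we expand $|W_{11}^\perp-\frac k6\phi_{11}|^2\geq0$ and add $k|W_1|^2$, the terms in $k\cL u$ cancel, leaving
\begin{equation}\label{pointwise}
|W_{11}^\perp|^2+k|W_1|^2\geq k\Big(\frac14-\frac u2+\frac{ku}3+\frac b6-\frac{kb}{36}\Big).
\end{equation}

Finally, $\phi_{11\bar1}=H_1+(K-1)\phi_1$, so~\eqref{b3} for $F=\phi$ yields
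$$0\leq\int\big((3-4K)u+3K^2-4K+1\big),$$
which is
\begin{equation}\label{third}
\delta\leq\int k(3k-1-4u).
\end{equation}
Inserting~\eqref{pointwise} into~\eqref{second}, and bounding the term $\delta/2$ by~\eqref{third}, we obtain
$$\frac v8+\bar u\delta+\int\Big(kb\Big(\frac53-\frac k{36}\Big)+\frac{k^2u}3\Big)\leq0 .$$
Every term is non-negative. Therefore $v=\delta=0$ and $k\equiv0$, that is, $|H|=K=\frac12$.

It remains to identify $\phi$. By~\eqref{system}, the maps $\phi_\pm=\frac12\phi\pm H$ satisfy $\Delta\phi_+=\phi_+$, $\Delta\phi_-=3\phi_-$ and $|\phi_\pm|^2=\frac12$. So $\sqrt2\,\phi_\pm$ are harmonic maps of a round two-sphere into $\sn^n$, with constant energy density, given by spherical harmonics of degrees one and two. Harmonic two-spheres are conformal, so these are homothetic minimal immersions. By Calabi's uniqueness theorem for minimal spheres of constant curvature~\cite{Calabi}, they are congruent to the identity of $\sn^2$ and to $\mathcal V$. Since $\la\phi_+,\phi_-\ra=0$ and $\la d\phi_+,\phi_-\ra=0$, the map $\phi_-$ is orthogonal to the three-space spanned by $\phi_+$. Hence $\phi=\phi_++\phi_-$ is congruent to $\phi_0$. As $\phi_0$ is injective, the covering taken at the start is trivial.
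\end{proof}

\end{document}
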